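# Neutrino lines from seesaw-induced DM decay with softly broken dark charge conjugation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Coy and Hambye have shown that seesaw interactions can give a hidden vector dark matter (DM) particle a width suppressed by four powers of the seesaw scale, and hence an observable neutrino line. Their abelian model assumes that there is no kinetic mixing, and above about 10 GeV it is constrained more strongly by gamma rays than by neutrinos. We show that the couplings producing the line generate a three-loop kinetic mixing, which must be cancelled to about 18 digits. We then construct a setup in which dark charge conjugation is broken only by masses. The fourth-power suppression now holds to all orders in perturbation theory, and the large logarithm in the decays to charged particles cancels. Below the $W$ threshold, the ratio of visible decays to line decays falls by three orders of magnitude, to about ten times the minimum allowed by unitarity. The lifetime is still set by the seesaw scale, without any tiny coupling.

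## I. Introduction

A DM particle that owes its stability to an accidental symmetry is expected to decay through physics at high scales. The type-I seesaw provides such a scale, $M\sim10^{14-15}$ GeV, and favours neutrinos in the final state. For weak-scale DM, an amplitude of order $1/M$ gives far too short a lifetime. An amplitude of order $1/M^2$ gives a lifetime near the reach of IceCube line searches, which extends to $10^{26}$–$10^{27}$ s [1,2].

Coy and Hambye [3] obtained the $1/M^2$ scaling, at tree level and at one loop, by coupling hidden vector DM [4,5] to the seesaw through a vector-like fermion. We call their abelian model the minimal setup. It leaves two problems open.

The first is whether the scaling survives at higher orders. Since $v/M\sim10^{-12}$, a multi-loop term with fewer powers of $1/M$ would dominate.

The second is that the one-loop decays to charged particles are enhanced by $L=\ln(M^2/m^2)\simeq60$, where $m$ is the hidden fermion mass. Gamma-ray limits on such decays are typically $(1\text{–}5)\times10^{28}$ s [6], so even a small visible branching ratio excludes an observable line.

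In this letter we show that the scaling fails at three loops in the minimal setup. We then give a setup in which one softly broken symmetry solves both problems. It combines dark charge conjugation [4,5,7], collective symmetry breaking [8] and a cancellation of the GIM type [9].

## II. The minimal setup at three loops

We write all fermions as left-handed Weyl fields and take $v=246$ GeV. In Ref. [3] the DM particle $X$ is the gauge boson of a $U(1)_X$ broken by a scalar $\phi$ of charge $-1$, and

$$
-\mathcal L\supset \tfrac12MNN+N\,(Y\,H\ell+Y_L\,\phi\chi+Y_R\,\phi^*\chi^c)+m_\chi\chi\chi^c+\text{h.c.},\tag{1}
$$

where $\ell$ is the lepton doublet. The line amplitude is proportional to $g_XY^2(Y_L^2-Y_R^2)$. It therefore requires dimensionless couplings that break dark charge conjugation, and then nothing protects the kinetic mixing $-\frac\epsilon2B_{\mu\nu}X^{\mu\nu}$ with hypercharge.

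Gherghetta et al. [10] pointed out that a neutrino portal generates $\epsilon$ at three loops and estimated its size. The coefficient is implicit in the general three-loop beta functions [11]. We derive it directly, to establish that it does not vanish for Eq. (1).

The diagrams consist of a closed $N$ line with one $H\ell$ bubble and one hidden bubble. Take constant Euclidean backgrounds $F=B,X$ and neglect the light masses. Expanding $1/\slashed D=\frac12\{\slashed D,1/\slashed D^2\}$ for a Weyl fermion of charge $Q$ gives the term linear in $F$,

$$
S_1(k)=\pm\,gQ\,\tilde F_{\mu\nu}k_\mu\gamma_\nu/k^4 .\tag{2}
$$

The sign is the same for all left-handed fields. The scalar propagator has no such term, and the Schwinger phases cancel in each bubble because $N$ is neutral. Using

$$
\int\frac{d^4k}{(2\pi)^4}\frac{k_\mu}{k^4(p-k)^2}=\frac{p_\mu}{16\pi^2p^2},
$$

we obtain the finite self-energies

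$$
\Sigma_F(p)=\pm\frac{C_F}{16\pi^2}\frac{\tilde F_{\mu\nu}p_\mu\gamma_\nu}{p^2},\qquad C_B=-g'Y^2,\quad C_X=g_X(Y_L^2-Y_R^2).\tag{3}
$$

For $p\gg M$ the $N$ propagator is $S_0=-i\slashed p/p^2$, and terms with Majorana mass insertions are UV finite. The mixed term of $-\mathrm{Tr}\ln(S_0^{-1}+\Sigma_B+\Sigma_X)$ is

$$
\int\!\frac{d^4p}{(2\pi)^4}\,\mathrm{tr}\,[S_0\Sigma_BS_0\Sigma_X]=\frac{C_BC_X}{(16\pi^2)^2}\int\!\frac{d^4p}{(2\pi)^4}\frac{2\tilde B_{\mu\nu}\tilde X_{\rho\nu}p_\mu p_\rho}{p^6}.
$$

Averaging over angles and integrating from $M$ to a higher scale $\Lambda$ gives

$$
|\Delta\epsilon|=\frac{g'g_XY^2\,|Y_L^2-Y_R^2|}{(16\pi^2)^3}\,\ln\frac{\Lambda^2}{M^2}.\tag{4}
$$

This is about $10^{-7}$ for couplings and logarithm equal to unity. For $m_X\ll m_Z$ one has $\Gamma(X\to e^+e^-)=\alpha c_W^2\epsilon^2m_X/3$. At $m_X=10$ GeV, a lifetime of $10^{28}$ s then requires $|\epsilon|\lesssim6\times10^{-26}$.

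Reducing the couplings does not help, because Eq. (4) contains the same combination as the line amplitude. The assumption $\epsilon=0$ thus amounts to a cancellation to about one part in $10^{18}$.

## III. A radiatively stable setup

We keep the gauge group and the seesaw, with any number of heavy neutrinos $N_I$. The hidden matter consists of two copies with opposite gauge charges, each containing a scalar $\phi_j$ and two fermions $\chi_j,\psi_j$:

| | $\phi_1$ | $\chi_1$ | $\psi_1$ | $\phi_2$ | $\chi_2$ | $\psi_2$ |
|---|---|---|---|---|---|---|
| $U(1)_X$ (gauged) | $-1$ | $+1$ | $-1$ | $+1$ | $-1$ | $+1$ |
| $U(1)_A$ (global) | $-1$ | $+1$ | $0$ | $-1$ | $+1$ | $0$ |

The fermions are vector-like, so there are no gauge anomalies. We require the dimensionless couplings to respect $U(1)_A$, separate phase rotations of $\psi_1$ and $\psi_2$, and the charge conjugation

$$
C:\qquad 1\leftrightarrow2,\qquad X_\mu\to-X_\mu .
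$$

The interactions are

$$
-\mathcal L\supset\tfrac12M_IN_IN_I+Y_{I\alpha}N_IH\ell_\alpha+y_IN_I(\phi_1\chi_1+\phi_2\chi_2)+m_1\chi_1\psi_1+m_2\chi_2\psi_2+\text{h.c.},\tag{5}
$$

$$
V=V_0(|\phi_1|^2,|\phi_2|^2,|H|^2)+\delta\,(|\phi_1|^2-|\phi_2|^2)-(b\,\phi_1\phi_2+\text{h.c.}),\tag{6}
$$

with $V_0$ symmetric under $1\leftrightarrow2$. The symmetries are broken only by the soft parameters $m_j$, $\delta$ and $b$. We take $m_j$ and $b$ positive by rephasing. The breaking of $C$ by $m_1\ne m_2$ is of order unity.

The vacuum has real $\langle\phi_j\rangle=v_j/\sqrt2$, so $m_X=g_Xv_\phi$ with $v_\phi^2=v_1^2+v_2^2$. For large $b$ it lies along the light eigenvector of the scalar mass matrix, which gives

$$
(v_1^2-v_2^2)/v_\phi^2\simeq-\delta/b .\tag{7}
$$

None of $m_j,\delta,b$ receives corrections growing as a power of $M$. Two scalar masses must be tuned against $M^2$, as in the minimal setup.

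We take $X$ to be the lightest hidden particle. In particular $m_X<m_{1,2}$, since otherwise $X$ would decay to a hidden fermion and a neutrino at order $1/M$.

### Suppression to all orders

We first show that *every decay amplitude of $X$ is $O(1/M^2)$, up to logarithms, to all orders in perturbation theory.*

We use the large-mass expansion [12]. At each order, the effects of the $N_I$ are reproduced by local operators with coefficients polynomial in the light mass parameters. An operator of dimension $d$, multiplied by soft parameters of total dimension $k$, scales as $M^{4-d-k}$ times logarithms. It must respect the above symmetries when the soft parameters are treated as spurions.

It suffices to list the terms with $d+k\le5$. Let $F_j$ be the number under which $\chi_j$ has charge $+1$, $\psi_j$ has charge $-1$, and all other fields are neutral.

1. *No hidden fermions.* The $\psi_j$ phase symmetries allow $m_j$ to enter only through $|m_j|^2$, so any symmetry breaking costs $k\ge2$. Kinetic mixing is $C$-odd and therefore has $d+k\ge6$. The same holds for dimension-four terms violating $U(1)_A$. The only gauge-invariant dimension-five term is the Weinberg operator. All other terms renormalise existing parameters.

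2. *Hidden fermions, with $F_1$ and $F_2$ conserved.* An operator with $d\le5$ contains at most two fermions, so the bilinear is $\chi_j^\dagger\bar\sigma^\mu\chi_j$, $\psi_j^\dagger\bar\sigma^\mu\psi_j$, or is formed from $\chi_j$ and $\psi_j$. The first two need a derivative. As there is no gauge-singlet scalar, they give only kinetic terms. The third needs a factor $m_j$, so $d\le4$ and it gives only the mass term.

3. *$F_1$ or $F_2$ violated.* The candidates with $d\le4$ are $\chi_1\chi_2$, $\psi_1\psi_2$, $\chi_1^\dagger\bar\sigma\!\cdot\!D\psi_2$ and $\chi_2^\dagger\bar\sigma\!\cdot\!D\psi_1$. Each violates the combination of $U(1)_A$ and $\psi_j$ phases that is preserved by the $m_j$. Each therefore needs a factor of $b$, so all operators in this class have $d+k\ge5$.

It follows that

$$
\mathcal L_{\rm eff}=\mathcal L_0+\mathcal L_1+O(1/M^2).
$$

Here $\mathcal L_0$ is the theory without the $N_I$, with renormalised parameters, plus the Weinberg operator. Every term of $\mathcal L_1$ is $O(1/M)$ and changes $F_1$ or $F_2$.

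Both $\mathcal L_0$ and the vacuum conserve $F_1$, $F_2$ and a second, accidental, charge conjugation,

$$
C':\qquad\phi_j\to\phi_j^*,\qquad\chi_j\leftrightarrow\psi_j,\qquad X_\mu\to-X_\mu .
$$

Under $C'$, $X$ is odd and all Standard Model (SM) states are even, so $\mathcal L_0$ gives no decay. A single insertion of $\mathcal L_1$ gives none either, because the initial and final states have $F_1=F_2=0$. This proves the statement.

The same counting shows why the large logarithm cancels. At order $1/M^2$, dimension-six operators have $k=0$ and are $C$-invariant. When the $\phi_j$ are replaced by their vevs, any resulting coupling of one $X$ to SM fields is odd under $v_1\leftrightarrow v_2$. For $v_1=v_2$ these couplings vanish at every loop order and at every scale above $m_{1,2}$.

### Decay amplitudes

Integrating out the $N_I$ gives the operator $\kappa_\alpha(H\ell_\alpha)(\phi_1\chi_1+\phi_2\chi_2)$, with $\kappa_\alpha=\sum_IY_{I\alpha}y_I/M_I$. It involves a single combination of lepton doublets, whose components we call $(\nu,e_\kappa)$. The two Dirac fermions $\Psi_j=(\chi_j,\psi_j^\dagger)$ thus have Yukawa couplings $\lambda_j=|\kappa|v_j/\sqrt2$ to this doublet.

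Their gauge charges are opposite, so every amplitude involves the difference

$$
\langle f\rangle\equiv\lambda_1^2f(m_1^2)-\lambda_2^2f(m_2^2).\tag{8}
$$

The minimal setup corresponds to $m_1=m_2$ and $\lambda_1/\lambda_2=Y_L/Y_R$. Here we have instead $\lambda_1\simeq\lambda_2$ and $m_1\neq m_2$.

A hidden fermion line between two Yukawa vertices, with one $X$ attached, gives $ig_X\lambda^2V^\mu P_L$, where

$$
V^\mu=\frac{\slashed k'\gamma^\mu\slashed k+m^2\gamma^\mu}{(k'^2-m^2)(k^2-m^2)},\qquad q=k'-k .\tag{9}
$$

With two Higgs vevs and on-shell neutrinos, this is the coupling $g_\nu X_\mu\bar\nu\gamma^\mu P_L\nu$, with¹

$$
g_\nu=\frac{g_Xv^2}{2}\Big\langle\frac1{m^2}\Big\rangle,\qquad\Gamma_{\nu\bar\nu}=\frac{g_\nu^2m_X}{24\pi}.\tag{10}
$$

In Feynman gauge, three one-loop diagrams give charged fermion pairs: $X$–$Z$ mixing, charged Goldstone exchange and $W$ exchange. Loops of this type were studied for a $\nu_R$-philic dark photon in Ref. [13]. We keep the full dependence on $q^2=m_X^2$, $m^2$ and $m_W^2$, and neglect final-state masses.

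The divergences are independent of $m$ and are cut off at $M$. We drop $m$-independent constants, which multiply $\lambda_1^2-\lambda_2^2$.

The $Z$ and $W$ diagrams contain Eq. (9) between two neutrino propagators. With $D_a=k^2-am^2$ and $D'_a=k'^2-am^2$, this combination is

$$
U^\mu\equiv\frac{\slashed k'V^\mu\slashed k}{k'^2k^2}=\frac{\gamma^\mu}{D_1D_1'}+\frac{\slashed k'\gamma^\mu\slashed k}{m^2}\Big(\frac1{D_1}-\frac1{D_0}\Big)\Big(\frac1{D_1'}-\frac1{D_0'}\Big).\tag{11}
$$

*Mixing with the $Z$.* Writing $g_Z=2m_Z/v$, the mixed self-energy is

$$
i\Pi^{\mu\nu}=-\tfrac14g_Zg_X\lambda^2v^2\int\frac{d^4k}{(2\pi)^4}\,\mathrm{tr}[\gamma^\nu P_LU^\mu].
$$

Eq. (11) reduces this to a scalar bubble and four ordinary vacuum polarisations. The coefficient of $g^{\mu\nu}$ is $\Pi=-g_Zg_X\lambda^2v^2f_Z/(32\pi^2)$, with

$$
f_Z=\int_0^1\!dx\left[\ln\frac{M^2}{m^2-z}+\frac{P(m^2)-2P(xm^2)+P(0)}{m^2}\right].\tag{12}
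$$

Here $z=x(1-x)q^2+i0$ and $P(s)=(s-2z)\ln(s-z)$. Expanding in $u=q^2/m^2<1$ and dropping a constant,

$$
f_Z=\ln\frac{M^2}{m^2}+\frac u3\,(1-\ln u+i\pi)-\frac{11}{60}u^2-\frac5{84}u^3+\dots\tag{13}
$$

The imaginary part shown is exact, since only $P(0)$ has a cut.

*Vertex diagrams.* The Goldstone and $W$ diagrams add up to

$$
g_X\lambda^2\int\frac{d^4l}{(2\pi)^4}\,\frac{i\,(V^\mu-m_W^2\gamma^\rho U^\mu\gamma_\rho)P_L}{l^2-m_W^2}=\frac{g_X\lambda^2}{16\pi^2}f_L\,\gamma^\mu P_L .
$$

Assign Feynman parameters $x,y$ to the fermion lines and shift $l$. Between on-shell spinors,

$$
\slashed k'\gamma^\mu\slashed k\to\gamma^\mu\big[xyq^2-\tfrac12l^2\big],\qquad\gamma^\rho\slashed k'\gamma^\mu\slashed k\gamma_\rho\to-2\gamma^\mu\big[(1-x)(1-y)q^2-\tfrac12l^2\big].
$$

The momentum integral then gives

$$
\begin{aligned}
f_L=\int_0^1\!dx\!\int_0^{1-x}\!\!dy\,\bigg\{&\ln\frac{M^2}{\Delta_{11}}+\frac{m^2+2m_W^2+xyq^2}{\Delta_{11}}\\
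&-\frac{2m_W^2}{m^2}\sum_{a,c=0,1}(-1)^{a+c}\Big[\ln\Delta_{ac}-\frac{(1-x)(1-y)q^2}{\Delta_{ac}}\Big]\bigg\},
\end{aligned}\tag{14}
$$

where $\Delta_{ac}=(ax+cy)m^2+(1-x-y)m_W^2-xyq^2-i0$. At $q^2=0$, with $t=m_W^2/m^2$ and up to a constant,

$$
f_L=\frac12\ln\frac{M^2}{m^2}+\frac32\left[\frac t{1-t}+\frac{t^2\ln t}{(1-t)^2}\right].\tag{15}
$$

There are two checks. The logarithm in Eq. (15) reproduces the one-loop width of Ref. [3]. For $m_W\to\infty$, both the coefficient of $\ln m^2$ and the imaginary part of $f_L$ become twice those of $f_Z$, as the Fierz identity of the Fermi theory requires.

The coupling of $X$ to a charged chiral fermion $f$ is therefore

$$
g_f=\frac{g_X}{16\pi^2}\Big[2\Delta_Z\,(T_3^f-Q_fs_W^2)\langle f_Z\rangle+\delta_{f,e_\kappa}\langle f_L\rangle\Big],\tag{16}
$$

with $\Delta_Z=m_Z^2/(m_Z^2-m_X^2-im_Z\Gamma_Z)$.

For $\lambda_1=\lambda_2$ the scale $M$ drops out of the logarithms in Eq. (16), while Eq. (10) remains nonzero. By Eq. (7), the residual logarithm has relative size $2L|\delta|/[b\ln(m_2^2/m_1^2)]$. For the masses used below, this is about 2% with the radiatively stable choice $|\delta|\sim m_1^2$ and $\sqrt b\sim100\,m_1$. We therefore set $\lambda_1=\lambda_2=\lambda$.

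## IV. Results

Define the ratios of loop to tree amplitudes,

$$
\xi_{Z,L}=\frac{\langle f_{Z,L}\rangle}{8\pi^2v^2\langle1/m^2\rangle}.
$$

For $m_X<m_W$, the width into charged fermion pairs divided by the line width is, at leading order,

$$
R=11.6\,|\Delta_Z\xi_Z|^2+|\xi_L|^2-1.08\,\mathrm{Re}(\xi_L^*\Delta_Z\xi_Z).\tag{17}
$$

The coefficients are $4\sum_fN_c(T_3^f-Q_fs_W^2)^2=11.6$ and $4(s_W^2-\frac12)=-1.08$. The five light quarks contribute $10.1$ to the first, so the visible decays are mostly hadronic.

Keeping only the first term of Eq. (13), both setups give

$$
\xi_Z=K\left(\frac{m_1}{2.19\ \text{TeV}}\right)^2,\qquad
K=\begin{cases}L\simeq60&\text{minimal setup},\\[4pt]\dfrac{\ln(m_2^2/m_1^2)}{1-m_1^2/m_2^2}&\text{this work}.\end{cases}\tag{18}
$$

For $m_1<m_2\le2m_1$ we have $1<K\le1.85$. At equal mass of the lightest hidden fermion, $R$ is thus reduced by $(L/K)^2\gtrsim10^3$.

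There is a limit to any such reduction. Eq. (13) gives $\mathrm{Im}\,\xi_Z=m_X^2/(24\pi v^2)$, independently of the hidden sector. This term describes on-shell rescattering, $X\to\nu\bar\nu\to q\bar q$, and no dispersive contribution can cancel it. Any vector decaying through a current of one active neutrino state therefore obeys, at one loop,

$$
R\ge R_{\min}=10.1\,|\Delta_Z|^2\left(\frac{m_X^2}{24\pi v^2}\right)^2.\tag{19}
$$

As a benchmark we take $m_1=\sqrt2\,m_X$ and $m_2=2m_X$. Eq. (13) gives $\langle f_Z\rangle\simeq(0.74+0.26\,i)\lambda^2$, so $|\xi_Z|\simeq(m_X/1.24\ \text{TeV})^2$. We evaluate $\xi_L/\xi_Z$ at $q^2=0$; the terms containing it change $R$ by less than 5%. The results are:

| $m_X$ | 20 GeV | 40 GeV | 60 GeV |
|---|---|---|---|
| $R$, minimal setup with $\epsilon$ tuned to zero | $1.3\times10^{-3}$ | $2.4\times10^{-2}$ | $1.9\times10^{-1}$ |
| $R$, this work | $9\times10^{-7}$ | $1.9\times10^{-5}$ | $1.9\times10^{-4}$ |
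| $R_{\min}$ | $9\times10^{-8}$ | $1.9\times10^{-6}$ | $1.9\times10^{-5}$ |

The first row uses $m_\chi=m_1$ and $M=6\times10^{14}$ GeV. It includes the leading-logarithm correction to the line width, the factor $|1+\xi_Z/2+\Delta_Z\xi_Z|^2+2|\Delta_Z\xi_Z|^2$. The most favourable choice for the minimal setup, $m_\chi=m_X$, would lower this row by a factor of three to four.

Large logarithms can reappear at higher orders, through operators containing hidden fermions and through $\epsilon\propto(m_1^2-m_2^2)/M^2$. By power counting, their relative sizes in Eq. (16) are $g_X^2L/(16\pi^2)$ and $g'^2L^2m_j^2/[(16\pi^2)^2v_\phi^2]$. These estimates are at most at the percent level for $g_X=0.2$.

A gamma-ray limit $\tau_\gamma$ allows a line lifetime $\tau_{\nu\bar\nu}$ as short as $R\,\tau_\gamma$. At 40 and 60 GeV, even $\tau_\gamma=10^{28}$ s forces the first row to $\tau_{\nu\bar\nu}>2\times10^{26}$ s, beyond the best reach of the latest DeepCore search [2]. In our setup, even $\tau_\gamma=5\times10^{28}$ s allows $\tau_{\nu\bar\nu}=10^{25}$ s at all three masses.

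The seesaw gives lifetimes in this range. If one heavy neutrino dominates, then $|\kappa|=Yy/M$ and $m_\nu=Y^2v^2/(2M)$. Neglecting running, Eq. (10) gives $g_\nu=(ym_\nu/Yv)^2/(8g_X)$ for the benchmark, and

$$
\tau_{\nu\bar\nu}\simeq7\times10^{26}\ \text{s}\,\left(\frac{g_X}{0.2}\right)^2\left(\frac Yy\right)^4\left(\frac{0.05\ \text{eV}}{m_\nu}\right)^4\frac{100\ \text{GeV}}{m_X}.\tag{20}
$$

For example, $g_X=0.2$, $y=1$ and $Y=0.5$ correspond to $M=1.5\times10^{14}$ GeV and give $\tau_{\nu\bar\nu}\simeq10^{26}$ s at $m_X=40$ GeV.

Above the electroweak thresholds we give only the limit $m_W\ll m_X\ll m_1$, where Goldstone equivalence applies. The loop-induced coupling to $H^\dagger i\overleftrightarrow D_\mu H$ gives $\Gamma_{WW}+\Gamma_{Zh}=\xi_Z^2\Gamma_{\nu\bar\nu}$, and charged leptons add $\xi_Z^2\Gamma_{\nu\bar\nu}/4$.

Three-body decays follow from replacing one vev in Eq. (10) by a scalar. Summed over channels, their squared coupling is $8g_\nu^2/v^2$. In terms of the lepton energy fractions, the spin sum is $m_X^2(x_1+x_2-1+x_1x_2)$. It integrates to $3m_X^2/8$, against $2m_X^2$ for the two-body decay, and the relative phase-space factor is $m_X^2/(16\pi^2)$. Including these channels,

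$$
R\simeq\frac{1}{(1+\xi_Z/2)^2}\left[\frac54\,\xi_Z^2+\frac{3m_X^2}{32\pi^2v^2}\right].\tag{21}
$$

This omits transverse gauge boson radiation, which is common to both setups. Used as an estimate for the benchmark at 300 GeV, it gives $R\sim0.02$, against $R\sim1$ in the minimal setup. In the same approximation, the loop-induced channels stay below the three-body ones up to about 600 GeV.

Finally, the hidden fermions decay at order $1/M$. With $r=m_X^2/m_j^2$,

$$
\Gamma(\Psi_j\to X\nu)=\frac{g_X^2\lambda^2v^2m_j}{64\pi m_X^2}(1-r)^2(1+2r).
$$

For the benchmark, this channel alone implies

$$
\tau_\Psi\lesssim\frac{3\ \text{s}}{g_X}\left(\frac{\tau_{\nu\bar\nu}}{10^{26}\ \text{s}}\right)^{1/2}\left(\frac{100\ \text{GeV}}{m_X}\right)^{1/2}.\tag{22}
$$

As discussed in Ref. [3], nucleosynthesis tolerates lifetimes well above a second if the fermion abundance is Boltzmann suppressed. We have not computed the relic abundances.

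## V. Comparison with other DM decay setups

Majoron DM decays to neutrinos at order $1/M^2$, but to charged fermions at order $1/M$ [14]. The vector model of Patel, Profumo and Shakya [15], who stressed the importance of loop-induced decays, needs a very small mixing between two sets of heavy neutrinos. The freeze-in scenario of Ref. [16] gives a line with Yukawa couplings of order $10^{-12}$.

More recently, Yamashita [17] found a neutrino line from $SU(2)$ vector DM near 62 GeV, with charged leptons suppressed by a factor of about 200. Its intensity is set by a free coupling of at most about $10^{-12}$, unrelated to neutrino masses. At a similar mass, our benchmark suppresses all charged fermions together by about 5000, and the intensity follows from Eq. (20). In Ref. [18] photons are instead suppressed by the long decay length of a mediator in a cascade.

Compared with Ref. [3], the cost of our setup is one more scalar, one more Dirac fermion, and the symmetries imposed on the dimensionless couplings. These symmetries do not stabilise $X$ by themselves, since $m_1\neq m_2$ breaks $C$ at order unity. A decay requires both this splitting and the seesaw interactions, which break the accidental $C'$.

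## VI. Non-abelian case

The $SU(2)_X$ model of Ref. [3] has no renormalisable kinetic mixing, and our method shows that its $1/M^2$ scaling holds to all orders for $m_X<m_\chi$.

Its renormalisable low-energy theory has the custodial symmetry, and also an $SU(2)_F$ rotating the two Weyl doublets. Only $SU(2)_F$ singlets contribute to $X$ decay through a single insertion. By Fermi statistics, a singlet bilinear without derivatives is either a Lorentz scalar and gauge singlet, or a Lorentz tensor and gauge triplet, or a vector current. The current cannot form a gauge-invariant dimension-five operator. The scalar can multiply only $|\phi|^2$ or $|H|^2$, and the tensor only $X^a_{\mu\nu}$. All these operators are custodial singlets, so the DM triplet cannot decay at order $1/M$.

That model still has the large logarithm. To remove it, promote the fields of Section III with charge $+1$ to doublets and those with charge $-1$ to antidoublets. Keep their former $U(1)_X$ charges as a global symmetry, and let $C$ and $C'$ act on the gauge field as $X_\mu\to-X_\mu^T$. For large $b$ the two vevs are aligned.

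The proof of Section III then applies to $X^3$, and the amplitudes follow from $g_X\to g_X/2$. The other two gauge bosons carry an unbroken global charge and are stable. The line flux is reduced by the $X^3$ fraction of the DM, and $R$ is unchanged.

## VII. Summary

In the minimal abelian setup, the couplings responsible for the neutrino line generate a three-loop kinetic mixing that is not suppressed by the seesaw scale. Breaking dark charge conjugation only by masses removes this term, and the DM width is then $O(1/M^4)$ to all orders in perturbation theory.

The same symmetry cancels the large logarithm in the decays to charged particles. Below the $W$ threshold, gamma-ray limits then allow a line about a thousand times brighter than in the minimal setup with the same lightest fermion mass. For our benchmark, unitarity leaves room for only one further order of magnitude. Above that threshold our results are estimates, and they indicate that the line remains the dominant channel up to at least several hundred GeV.

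---

¹ For the minimal setup, Eq. (10) is four times smaller than the tree-level width printed in Ref. [3]. It follows from the mixing angles given there and agrees with the normalisation of Ref. [17]. We use Eq. (10) for both setups.
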